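\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bmm}{{\bar m}}
\newcommand{\bx}{{\bar x}}

\begin{document}

\title{Similarity solutions of peakon equations as attractors:\\ the $b$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnes and Hone reduced the scaling similarity solutions of the $b$-family of peakon equations to a second order ordinary differential equation with a parameter $a$, which is a case of Painlev\'e III when $b=2$ or $3$. We prove that this equation governs the large time behaviour of the Cauchy problem. For each $b>0$ and each non-zero $a>-1$ we construct a global similarity solution that joins an exponential tail to the ramp $x/((b+1)t)$. For $0<b\leq 3$ we show that it is unique, and that it attracts every solution with finite non-negative momentum whose initial data have a matching exponential tail, or power law edge, on the left. The convergence holds at the order $1/t$, uniformly in a region $x\leq t^\sigma$. The data may be arbitrarily large, and integrability is not used. In particular, this proves the formation of the rear part of the ramp seen numerically by Holm and Staley for $0<b<1$, and gives Painlev\'e III asymptotics for the dispersionless Camassa-Holm and Degasperis-Procesi equations.
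\end{abstract}

\section{Introduction}

The $b$-family of partial differential equations,
\begin{equation}\label{bfam}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
goes back to Degasperis, Holm and Hone \cite{dhh}. Its integrable members are the Camassa-Holm equation ($b=2$) and the Degasperis-Procesi equation ($b=3$). With $G(x)=\frac12e^{-|x|}$ one has $u=G*m$, and (\ref{bfam}) takes the nonlocal form
\begin{equation}\label{nonloc}
u_t+\big(\tfrac12u^2+G*F\big)_x=0,\qquad F=\tfrac b2u^2+\tfrac{3-b}2u_x^2 .
\end{equation}
Throughout the paper $b>0$, and the initial momentum $m_0$ is non-negative, bounded, continuous and integrable. The solution then exists for all later times \cite{ey}, and $m$ stays non-negative and continuous. There are conservation laws
\begin{equation}\label{cons}
m_t+\big(um+\tfrac{b-1}2(u^2-u_x^2)\big)_x=0,\qquad p_t+(up)_x=0,\qquad p=m^{1/b}.
\end{equation}
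Thus the mass $H=\int m\,\rd x$ is constant, and $|u_x|\leq u\leq H/2$.

In the simulations of Holm and Staley \cite{hs}, localized data turn into peakons for $b>1$, into stationary leftons for $b<-1$, and into a ramp $u=x/((b+1)t)$ ending in a cliff for $|b|<1$. The first two regimes now have a substantial theory. Eckhardt and Teschl \cite{et} proved resolution into peakons for $b=2$. Molinet \cite{mol1,mol2} proved asymptotic stability of peakons for $b=2,3$, and Chen and Qiao \cite{cq} obtained orbital stability for all $b>1$, for momentum of one sign. Stability of leftons is treated in \cite{hl,wlw}. For the ramp we know only of numerical evidence, and Charalampidis, Parker, Kevrekidis and Lafortune \cite{cpkl} asked whether it becomes steady in some self-similar frame. The closest rigorous results are decay theorems. Alejo, Cortez, Kwak and Mu\~noz \cite{ackm} showed that solutions for $b=2,3$ tend to zero in the region $|x|<t^{1/2}/\log t$, and indicated the extension to $0<b<3$; see also Hong \cite{hong}. The results of \cite{ackm} need weaker hypotheses than ours and reach further to the right, but they provide neither a rate nor a profile.

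Barnes and Hone \cite{bh}, extending work of Hone \cite{hone} on $b=2$, studied the similarity solutions
\begin{equation}\label{sim}
u=t^{-1}U(z),\qquad m=t^{-1}M(z),\qquad z=x+c\log t,\qquad c=a/b .
\end{equation}
Their main result is that these are given parametrically by
\begin{equation}\label{param}
U=\frac1b\Big(\frac ZP-a\Big),\qquad M=P^b,\qquad \rd z=\frac{\rd Z}{P},
\end{equation}
where $P(Z)$ satisfies an ordinary differential equation (ODE),
\begin{equation}\label{ode}
P_{ZZ}=\frac{P_Z^2}{P}-\frac{P_Z}{Z}+\frac{bP^b+a}{Z}-\frac1P ,
\end{equation}
which is equivalent to a case of Painlev\'e III for $b=2,3$. That result is local. It does not determine which solutions of (\ref{ode}) are global, or whether they play any role in the Cauchy problem.

In this paper we single out a global solution of (\ref{ode}) and prove that, for $0<b\leq3$, it is an attractor (Theorem \ref{main}). Data that behave like $e^{\lambda x}$ at $-\infty$ select $a=b/\lambda$, and data that vanish to order $\nu$ at the left end of their support select $a=-b/(b+\nu)$. The rest of the data has no effect on the limit. We have not found such a statement in the literature for any $b$, including the integrable values.

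The next section constructs the profiles. In the third section we use the reciprocal transformation to compare a general solution with a profile, particle by particle, and find a functional that is dissipated. This follows the relative entropy method of Dafermos and DiPerna \cite{daf,dip}; a Lagrangian version for rarefactions of the Euler-Poisson system appears in \cite{gkl}. The fourth section proves convergence and treats $b=2,3$ as examples, and the last one lists what remains open. The letters $C,\delta,\varepsilon$ denote positive constants that may depend on $b$ and the data, but not on $t$.

\section{Global profiles and hodograph transformation}

Set $s=\log Z$ and $v=e^y=Z/P$. Then (\ref{ode}) becomes
\begin{equation}\label{yeq}
y_{ss}=v\,(v-a-bM),\qquad M=e^{b(s-y)} .
\end{equation}
From (\ref{param}), with a prime for $\rd/\rd z$,
\begin{equation}\label{rel}
z_s=v=b(U+c),\qquad bU'=y_s,\qquad U-U''=M,\qquad \frac{M'}{M}=\frac{1-bU'}{U+c}.
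\end{equation}
For $a>-1$, $a\ne0$, we call a positive solution of (\ref{ode}) on $0<Z<\infty$ \emph{admissible} if $P\sim(Z/b)^{1/(b+1)}$ as $Z\to\infty$, while as $Z\to0$
\begin{equation}\label{left}
Z/P=a+O(Z^\varepsilon)\quad(a>0),\qquad \log P=(1+a)\log Z+O(1)\quad(a<0).
\end{equation}
For $a<0$, the variable $z$ has a finite limit $z_0$ as $Z\to0$, and we put $M=0$ and $U=-c\,e^{z-z_0}$ for $z\leq z_0$. The pair $U,M$ is determined by $P$ up to a translation in $z$.

\begin{thm}\label{prof}
For all $b>0$ and $a>-1$, $a\neq0$, there is an admissible solution of (\ref{ode}). Every admissible solution has the following properties.
\begin{enumerate}
\item[(i)] $M$ is continuous and non-decreasing, $U=G*M$, and $|U''|\leq U'$, $0<U'<1/b$ on $\R$.
\item[(ii)] As $z\to\infty$, $U\sim M\sim z/(b+1)$, $U'\to1/(b+1)$, $U''=O(1/z)$ and $M'=O(1)$.
\item[(iii)] If $a>0$, then $M\sim\mathrm{const}\cdot e^{bz/a}$ and $U=O(e^{\varepsilon z})$ as $z\to-\infty$. If $a<0$ and $\nu=-b(1+a)/a$, then $M/(z-z_0)^\nu$ is a positive $C^1$ function on $[z_0,\infty)$. We write $M_0$ for its value at $z_0$.
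\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa=b/(b+1)$. We construct ordered sub- and supersolutions $y_-\leq y_+$ of (\ref{yeq}), containing a large constant $A$. Let $Y_\alpha$ be a smooth function equal to $\alpha s$ for $s\leq0$ and to $\kappa s$ for $s\geq1$.

For $a>0$ take $y_-=\log a$ and $y_+=\log(a+Ae^{Y_\alpha})$, with $\alpha=\min(\kappa,a/2)$. The first is clearly a subsolution. For the second, when $A$ is large we have $bM\leq\frac12(v-a)$ and
$$
y_{ss}\leq(Y_{\alpha,ss}+Y_{\alpha,s}^2)(v-a)/v\leq\tfrac12v(v-a).
$$

For $a<0$ let $\alpha=-a$. Then $y_+=Y_\alpha+A$ satisfies $bM\leq\frac12(v+\alpha)$ and $y_{ss}\leq\frac12v^2$, so it is a supersolution. Let $Y$ be a smooth function that is constant for $s\geq0$ and given by $e^Y=\alpha/(e^{-\alpha s}-1)$ for $s\leq-1$, where therefore $Y_{ss}=e^Y(e^Y+\alpha)$. Then $y_-=Y(s-A)$ is a subsolution, because for $s\geq A-1$ the term $-bvM$ dominates the others.

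In both cases, the method of lower and upper solutions \cite{dch} on $[-n,n]$, followed by the Arzel\`a-Ascoli theorem, gives a solution on $\R$ with $y_-\leq y\leq y_+$. It satisfies (\ref{left}), and $-C\leq y\leq\kappa s+C$ for $s\geq0$. Admissible solutions also have these properties, and we use nothing else below.

The right-hand side of (\ref{yeq}) is integrable at $-\infty$, so $\pi=y_s$ tends to $\max(-a,0)\in[0,1)$ there. At a critical point of $\pi$ we have $v^2-av=bvM>0$, and differentiating (\ref{yeq}) gives
$$
\pi_{ss}=v^2\pi+b(v^2-av)(\pi-1).
$$
So a critical point with $\pi\geq1$ is a strict minimum, and one with $\pi\leq0$ is a strict maximum. If $\pi$ reached $1$ it would increase from then on, and if it reached $0$ it would decrease from then on. Either alternative contradicts the bounds on $y$. Hence $0<\pi<1$, so $U$ and $M$ increase and $0<U'<1/b$.

For $a<0$ we have $U=U'=-c$ and $M=0$ at $z_0$, so the extension of $U$ is $C^2$. In both cases $U$ grows at most linearly and $U-U''=M$, whence $U=G*M$. Thus $U'=G*M'$ with $M'\geq0$, which gives $|U''|\leq U'$ and proves (i).

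In particular $M=U+O(1)$. If $U$ were bounded then $U'\to0$, and $M$ would grow exponentially by (\ref{rel}). So $U\to\infty$. By (\ref{rel}) again, $M'$ is bounded for large $z$, and the bounded function $V=U'-1/(b+1)$ satisfies $V''=(b+1)V+O(1/U)$. Variation of constants gives first $V\to0$, and then $V,V'=O(1/z)$. This proves (ii), and $M/U\to1$ is the required behaviour of $P$ at infinity.

For $a>0$, (\ref{left}) gives $z=as+\mathrm{const}+o(1)$, and (iii) follows. For $a<0$, we have $U\in C^2$, $U+c=0$ at $z_0$, and $(1-bU')/U'=\nu$ there. So $M'/M-\nu/(z-z_0)$ is continuous on $[z_0,\infty)$ by (\ref{rel}).
\end{proof}

\section{Relative entropy and reciprocal transformation}

It is convenient to prescribe the data at $t=1$, and we write $\tau=\log t$. We assume one of two conditions, describing a tail or an edge.
\begin{itemize}
\item[(T)] Near $-\infty$, $m_0=f(x)e^{\lambda x}$ with $\lambda>0$, $f\in C^1$, $f'\in L^2$ and $f\to f_0>0$ as $x\to-\infty$.
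\item[(E)] $m_0=0$ for $x\leq x_0$, and $m_0=f(x)(x-x_0)^\nu$ on an interval $[x_0,x_0+\varepsilon]$, with $\nu>0$, $f\in C^1$ and $f_0=f(x_0)>0$.
\end{itemize}
We take an admissible profile, with parameter and translation fixed by
\begin{equation}\label{norm}
\begin{array}{lll}
\mathrm{(T)}\quad & a=b/\lambda, & M\sim f_0e^{\lambda z}\quad(z\to-\infty),\\[3pt]
\mathrm{(E)} & a=-b/(b+\nu),\quad & z_0=x_0+(b+\nu)^{-1}\log(f_0/M_0).
\end{array}
\end{equation}
Quantities belonging to the corresponding solution (\ref{sim}) carry a bar.

By (\ref{cons}), the reciprocal coordinate $X=\int_{-\infty}^xp\,\rd x$ is constant along particle paths $\rd x/\rd t=u$. For the similarity solution it is $X=t^{-1/b}Z$. Fix $X_*>0$ so small that the labels $0<X\leq X_*$ start where (T) or (E) applies. Let $x(X,t)$ and $\bx(X,t)$ be the positions of the particle $X$ in the two solutions. From now on $z=\bx+c\tau$, and
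$$
\xi=x+c\tau,\qquad \eta=x-\bx,\qquad \theta=e^\psi=\frac{\bar p}{p}=\frac{\partial x}{\partial\bx},\qquad r=\frac1\theta .
$$
A dot denotes $\partial_t$ at fixed $X$, and a prime denotes $\partial_{\bx}=\partial_z$ at fixed $t$. The relative entropy density is
\begin{equation}\label{dens}
\cE=\psi'^2+(\theta-1)^2,\qquad \cE\,\rd\bx=r\cE\,\rd x,\qquad r\cE=\frac{r_x^2}{r^3}+r+\frac1r-2 .
\end{equation}
For $\bar p=1$ the last expression is, up to a constant, the density of the sum of the two Casimirs of (\ref{bfam}). One of these was used to study leftons in \cite{hl}. For variable $\bar p$, we were led to (\ref{dens}) by viewing $p$ as a diagonal Green's function, as Killip and Vi\c{s}an \cite{kv} do for KdV.

Define
$$
\ell=\frac{\theta^{1-b}-1}{b-1}\quad(\ell=-\psi\ \text{ if } b=1),\qquad g=\theta-1-\psi,\qquad h=\ell+\psi,\qquad k=g+h.
$$
By convexity $g\geq0$, $k\geq0$, and $h\geq0$ if $b\geq1$. Both $g$ and $k$ vanish only at $\psi=0$, and to second order there. Put $j=-\psi$ if $b\geq1$, and $j=\ell$ if $b<1$.

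\begin{lem}\label{ident}
For every $b>0$,
\begin{equation}\label{bal}
\partial_t(\cE\,\rd\bx)=(J'-\cD)\,\rd\bx,\qquad J=2(\theta-1)u+2\bmm\ell+2\bu''j,\qquad \cD\geq\delta\,\bu'\cE .
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_t\,\rd\bx=\bu'\rd\bx$ and $\dot\psi=u_x-\bu'$. Since $m=\theta^{-b}\bmm$, it follows that
$$
\dot\theta=u'-\theta\bu',\qquad \partial_t\psi'=\theta u-\bu+\bmm(1-\theta^{1-b})-\bu'\psi' .
$$
As $h'=(1-\theta^{1-b})\psi'$, this yields
\begin{align*}
\dot\cE+\bu'\cE&=2\big((\theta-1)u\big)'-2\bu\psi'+2\bmm h'-\bu'\big(\cE+2(\theta-1)\big)\\
&=2\big((\theta-1)u-\bu\psi+\bmm h\big)'-\bu'(\cE+2g)-2\bmm'h .
\end{align*}
For $b\geq1$ this is (\ref{bal}), with $\cD=\bu'(\cE+2g)+2\bmm'h\geq\bu'\cE$.

For $b<1$ we add $2\bu''h$ to the flux, which gives the stated $J$ and
$$
\cD=\bu'(\cE+2k)+2\bu''(1-\theta^{1-b})\psi'.
$$
The ratio $(1-\theta^{1-b})^2/((\theta-1)^2+2k)$ is less than $1$. Its limits at $\theta=0,1,\infty$ are $\frac{1-b}{1+b}$, $\frac{(1-b)^2}{1+b}$ and $0$. So it is at most $(1-\delta)^2$ for some $\delta>0$. Since $|\bu''|\leq\bu'$, the last term of $\cD$ is at most $(1-\delta)\bu'(\cE+2k)$ in modulus.
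\end{proof}

The entropy of the labels $X\leq X_*$ is initially finite. In case (T), at $t=1$,
$$
\frac Xp=\int_0^\infty e^{-x'/a}\Big(\frac{f(x-x')}{f(x)}\Big)^{1/b}\rd x' .
$$
So $X/p\to a$ at $-\infty$, and $X/p-a\in L^2$ there by Minkowski's inequality and $f'\in L^2$. Also $(\log(X/p))_x=p/X-1/a-f_x/(bf)\in L^2$. Now $\psi=\log(X/p)-y$, where $y-\log a$ and $y_s$ decay exponentially. Hence $\psi\in H^1$ near $-\infty$, and by (\ref{norm}) both $\psi$ and $\eta$ tend to zero as $X\to0$. On finite time intervals $\psi$ stays bounded, so $J\to0$ as $X\to0$, and (\ref{bal}) shows that the entropy stays finite.

In case (E), $X^{b/(b+\nu)}$ is a $C^1$ coordinate up to the edge for both solutions, so $\psi$ is $C^1$ up to $X=0$. We mark values at $X=0$ by a subscript $e$. There $u_x=u$, $\bu''=\bu'=\bu$ and $\bmm=0$. Hence $\dot\psi_e=u-\bu=\dot\eta_e$. The choice (\ref{norm}) makes $\psi_e=\eta_e$ at $t=1$, so
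\begin{equation}\label{edge}
\psi_e=\eta_e,\qquad J_e=2\dot g_e+2\bu_e\cdot\begin{cases}g_e,&b\geq1,\\ k_e,&b<1.\end{cases}
\end{equation}

The solution is not close to the ramp far to the right, where it may contain peakons, so the entropy has to be cut off. The flux through a fixed point $x$ is
\begin{equation}\label{flux}
ur\cE-J=\Phi-2\bu''j,\qquad \Phi=u\Big(\frac{r_x^2}{r^3}+r-\frac1r\Big)-2\bmm\ell .
\end{equation}
We show that, up to a total derivative and a small error, this is directed to the right, however large the solution is. Set $\rho=u_x/u\in[-1,1]$, $w=u/\bmm$ and
$$
S=\frac{2u_x}{r}-\bmm\,\mu(w)\rho,\qquad
\mu(w)=\begin{cases}4-2w,&0<b\leq1,\\ \min(2w^{2/7},\frac94),&1<b\leq3.\end{cases}
$$

\begin{lem}\label{pos}
For $0<b\leq3$, almost everywhere on $0<X\leq X_*$,
$$
\Phi+S_x\geq\tfrac1{60}\,\bmm\rho^2-4|\rho|\,\bmm_x ,\qquad\text{where }\ \bmm_x=r\bmm'.
$$
\end{lem}

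\begin{proof}
We use $u_{xx}=\bmm(w-r^b)$, $\rho_x=1-\rho^2-r^b/w$ and
$ur_x^2/r^3-2u_xr_x/r^2\geq-u\rho^2/r$. These give
$$
\Phi+S_x\geq\bmm\big((1-\rho^2)I_1+\rho^2I_2\big)-\rho\,\bmm_x(\mu-w\mu_w),
$$
where $\ell=(r^{b-1}-1)/(b-1)$ and
$$
I_1=w\Big(r+\frac1r\Big)+\mu\Big(\frac{r^b}{w}-1\Big)-2-2b\ell,\qquad
I_2=wr+\frac{\mu r^b}{w}-w\mu_w-2-2b\ell .
$$
Since $|\mu-w\mu_w|\leq4$, it suffices to show that $I_1\geq0$ and $I_2\geq\frac1{60}$ for all $w,r>0$.

At fixed $n=r^b$, the quantity $b\ell=\int_1^n\omega^{-1/b}\rd\omega$ is non-decreasing in $b$, and $r+1/r$ is non-increasing. So $I_1$ need only be checked for $b=1$ and $b=3$. For $b=1$,
$$
I_1=\frac{w(r+1)^2}{r}+\frac{4r}{w}-2r-6-2\log r\geq2(r-1-\log r)\geq0 .
$$
For $b=3$ and $w\leq w_*=(9/8)^{7/2}$, the inequality $I_1\geq0$ is the sum of two weighted arithmetic-geometric mean (AM-GM) inequalities,
$$
wr+\tfrac14\frac wr+\tfrac74r^3w^{-5/7}\geq3r^2,\qquad \tfrac34\frac wr+\tfrac14r^3w^{-5/7}+1\geq2w^{2/7}.
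$$
For $w\geq w_*$ put $r=qw$. Then $I_1=w^2q(1-\frac32q)^2+1/q-\frac54$ is non-decreasing in $w$ at fixed $q$, so it remains non-negative.

Next consider $I_2$. For $b\leq1$ we have $b\ell\leq\log n$, so
$$
I_2\geq4\sqrt{n(r+2)}-2n-2-2\log n .
$$
If $n\geq1$ then $r\geq n$, and this is at least $2n-2\log n\geq2$. If $n\leq1$ it is at least $3\sqrt n-2+4(1-\sqrt n)\geq1$.

For $1<b\leq3$, AM-GM gives
$$
wr+\frac{\mu r^b}{w}\geq(2+2\alpha)r^\gamma,\qquad \gamma=b-\alpha(b-1),
$$
with $\alpha=\frac12$ for $w\geq w_*$ and $\alpha=\frac5{12}$ for $w\leq w_*$. The latter uses $(\frac{12}5)^{5/12}(\frac{24}7)^{7/12}>\frac{17}6$. Put $r^\gamma=1-d$ and $\vartheta=(b-1)/\gamma\in(0,1]$. Then
$$
I_2+w\mu_w\geq2\alpha-(2+2\alpha)d+(2+2\alpha\vartheta)\,\frac{1-(1-d)^\vartheta}{\vartheta}.
$$
For $d\leq0$ the fraction is at least $d$, so the right-hand side is at least $2\alpha$. For $0<d<1$ the fraction is at least $d+\frac12(1-\vartheta)d^2$. The resulting lower bound is concave in $\vartheta$, and equals $2\alpha-2\alpha d+d^2$ at $\vartheta=0$ and $2\alpha$ at $\vartheta=1$. So in all cases it is at least $2\alpha-\alpha^2\geq\frac{95}{144}$. Finally $w\mu_w\leq\frac9{14}$, and $\frac{95}{144}-\frac9{14}>\frac1{60}$.
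\end{proof}

\section{Large time asymptotics and Painlev\'e equations}

In this section $0<b\leq3$. Let $\varphi(X)$ be smooth and non-increasing, equal to $1$ for $X\leq X_*/2$ and to $0$ for $X\geq X_*$. We first collect some rough bounds. They start from the $L^1$ balance that also underlies \cite{ackm}.

\begin{lem}\label{rough}
For large $t$ and all $x\geq\log t$,
\begin{equation}\label{hj}
\int_{-\infty}^xm(x',t)\,\rd x'+\int_t^\infty u(x,t')^2\,\rd t'\leq\frac{Cx^2}{t}.
\end{equation}
Moreover
\begin{equation}\label{window}
x(X_*/2,t)\geq\delta t^{1/4},\qquad \int_{X_*/2}^{X_*}(|J|+|S|)\,\rd X\leq Ct .
\end{equation}
\end{lem}

\begin{proof}
Let $N=\int_{-\infty}^xu\,\rd x$. Since $F\geq0$, equation (\ref{nonloc}) gives $N_t+\frac12N_x^2\leq0$. Along a line of slope $V$ we therefore have $\rd N/\rd t\leq V^2/2$. Also $N(x,1)\leq Ce^{\varepsilon x}$. The line from $(-\varepsilon^{-1}\log t,1)$ to $(x,t)$ gives $N(x,t)\leq Cx^2/t$. Now (\ref{hj}) follows from $u^2\leq-2N_t$ and $\int_{-\infty}^xm\,\rd x=N-u_x\leq2N$.

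Let $x^*=\max(x(X_*/2,t),\log t)$. If $b\leq1$, then by (\ref{cons}) the mass behind a particle is non-decreasing, so $\delta\leq C(x^*)^2/t$. If $b>1$, we use the fact that particles move to the right, and apply H\"older's inequality to $\int m^{1/b}\rd x$ over the labels $X_*/4\leq X\leq X_*/2$. This gives
$$
X_*/4\leq(Cx^*)^{1-1/b}\big(C(x^*)^2/t\big)^{1/b}.
$$
In both cases $x^*\geq\delta t^{1/4}$.

For $X_*/2\leq X\leq X_*$, the functions $u,\bu,\bmm,\bu''$ are bounded, $|\psi|\leq Ct$, and $\bar p$ is comparable to $t^{-1/(b+1)}$. On these labels $\int p^{-1}\rd X=\int\rd x\leq Ct$ and $\int p^{b-1}\rd X\leq H$. This proves the last bound.
\end{proof}

We also need to know that the rear of the solution does not run away to the right.

\begin{lem}\label{rear}
There is a $z_1$, equal to $z_0$ in case (E), such that the particle with $z=z_1$ has $|x|\leq C(1+\tau)$. In case (T), for all large $L$,
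\begin{equation}\label{tail}
\limsup_{t\to\infty}\Big(\sup_{z\leq-L}|\eta|+\int_{-\infty}^{-L}\cE\,\rd z\Big)\leq Ce^{-\varepsilon L}.
\end{equation}
\end{lem}

\begin{proof}
In case (E), equations (\ref{bal}), (\ref{edge}) and (\ref{window}) give $\int\varphi\cE\,\rd\bx+2g_e\leq Ct^2$. Hence $\eta_e=\psi_e\leq C+2\tau$, while $x_e\geq x_0$.

In case (T) we have $c=1/\lambda>0$. Put
$$
A=u+u_x=\int_x^\infty e^{x-x'}m\,\rd x',\qquad B=u-u_x=\int_{-\infty}^xe^{x'-x}m\,\rd x' .
$$
Then $A_x=A-m$, and by (\ref{nonloc})
$$
A_t=um-u^2-uu_x-u_x^2+F-(1+\partial_x)G*F\leq-\tfrac32u^2+Cu(m+B).
$$
Let $\alpha(\tau)$ be the value of $tA$ at $\xi=K$. We claim that, for a suitable $C_0>H$ and then for $K$ sufficiently negative,
\begin{equation}\label{boot}
\alpha\leq C_0,\qquad tm\leq e^{\lambda(\xi-K)}\quad\text{for }\xi\leq K .
\end{equation}
Both inequalities hold with room to spare at $t=1$. Suppose that they hold up to some time.

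At $\xi=K$ we then have $tm,tB\leq1$ and $\alpha\leq2tu\leq\alpha+1$. So $\alpha_\tau\leq-\frac38\alpha^2+C(1+\alpha)$, with $C$ independent of $K$ and $C_0$. This is negative at $\alpha=C_0$ if $C_0$ is large.

Next, with $\beta=\frac12\min(\lambda,1)$, the formula $u=G*m$ gives
\begin{equation}\label{usmall}
tu\leq(C_0+2)e^{\beta(\xi-K)}\qquad\text{for }\xi\leq K .
\end{equation}
Along particle paths $\rd\xi/\rd\tau\geq c$. So a particle now at $\xi\leq K$ has moved a distance $\int u\,\rd t\leq Ce^{\beta(\xi-K)}$ since $t=1$, with $C$ independent of $K$. Since $|\partial_t\log m|\leq bu$ along its path and $m_0\leq Ce^{\lambda x}$, we get $tm\leq C_1e^{\lambda\xi}$, with $C_1$ independent of $K$. Choosing $C_1e^{\lambda K}\leq\frac12$ improves the second inequality in (\ref{boot}). The claim follows by continuity.

The barred particles satisfy $\rd z/\rd\tau\geq c$ and $t\bu\leq Ce^{\varepsilon z}$. If $z_1$ is sufficiently negative, then the bound on the displacement keeps every particle with $z\leq z_1$ inside the region $\xi\leq K$. For these particles, (\ref{usmall}) gives
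$$
|\eta(X,t)-\eta(X,1)|+|\psi(X,t)-\psi(X,1)|+\int_1^t|J(X,t')|\,\rd t'\leq Ce^{\varepsilon z}.
$$
Integrate (\ref{bal}) over the labels in $(0,X)$ and over time. Since $X\to0$ as $t\to\infty$ with $z$ fixed, we obtain (\ref{tail}).
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $0<b\leq3$, and let $m_0\geq0$ be bounded, continuous and integrable, and satisfy (T) or (E). Let $U,M$ be an admissible profile, normalized by (\ref{norm}). Then there is a $\sigma>0$ such that, with $\xi=x+ab^{-1}\log t$,
\begin{equation}\label{conv}
\sup_{x\leq t^\sigma}\frac{|t\,u(x,t)-U(\xi)|+|t\,m(x,t)-M(\xi)|}{1+U(\xi)}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
In particular, $u\sim x/((b+1)t)$ in the region $\log t\ll x\leq t^\sigma$. In case (E) the supremum is $O(t^{-\sigma})$, and the left end of the support of $m$ is at
\begin{equation}\label{xe}
x_e(t)=x_0+\frac1{b+\nu}\log\frac{f_0\,t}{M_0}+O(t^{-\sigma}).
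\end{equation}
For each non-zero $a>-1$, the admissible solution of (\ref{ode}) is unique.
\end{thm}

\begin{proof}
Let $R=t^\sigma$, with $0<\sigma\leq\frac18$ to be chosen, and put
$$
\chi=\big(1+(x/R-1)_+^3\big)^{-8},\qquad \omega=-\chi_x\geq0 .
$$
Then $\int\omega\,\rd x=1$ and $t\chi_t=\sigma x\omega$. For $x\geq R$,
\begin{equation}\label{chi}
\omega\leq\frac{C\chi}{x},\qquad|\omega_x|\leq\frac{C\chi}{x^2},\qquad\frac{\omega_x^2}{\omega}\leq\frac{C\chi}{x^3}\leq\frac{CR}{x^4}.
\end{equation}
We take $t$ large. By Lemmas \ref{rough} and \ref{rear}, $\varphi=1$ for $x\leq R$, and $z>z_1$ for $x\geq R$. Let $z_R$ be the value of $z$ for the particle at $x=R$, and let $M_R=M(z_R)$. Define
$$
E=\int\chi\varphi\,\cE\,\rd z+2g_e,\qquad D=\int\chi\varphi\,U'\cE\,\rd z+\min(g_e,k_e),
$$
where the edge terms are omitted in case (T), and
$$
\Theta=1+Rt^2\int_R^\infty u^2x^{-4}\,\rd x .
$$
From (\ref{hj}) and $|u_x|\leq u$,
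\begin{equation}\label{theta}
\int_\tau^{\tau+1}\Theta\,\rd\tau\leq C,\qquad \sup_{x\geq R}\frac{tu}{x^2}\leq C\Big(\frac\Theta R\Big)^{1/2}.
\end{equation}

\emph{Step 1: a differential inequality.} We show that
\begin{equation}\label{key}
\frac{\rd E}{\rd\tau}\leq-\delta D+C\Theta\Big(\frac{1+E}{R^{1/2}}+\frac1{1+M_R}\Big).
\end{equation}
By (\ref{bal}), (\ref{edge}) and (\ref{flux}),
$$
\frac{\rd E}{\rd\tau}\leq-\delta D+\sigma\int x\omega\varphi\,\cE\,\rd z-t\int\omega\varphi\,(\Phi-2\bu''j)\,\rd x-t\int\chi\varphi_XJ\,\rd X .
$$
Since $U'$ is bounded below for $z\geq z_1$, we can fix $\sigma$ so small that the second term is absorbed by the first. In the third term we write $\Phi=(\Phi+S_x)-S_x$, apply Lemma \ref{pos}, and integrate $S_x$ by parts. By (\ref{window}), $\chi\leq Ct^{-3}$ on the support of $\varphi_X$, so all terms containing $\varphi_X$ are $O(1/t)$. What remains is at most
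\begin{equation}\label{rest}
\int\varphi\Big(-\tfrac1{60}\omega M\rho^2+4\omega|\rho|\,rM'+t|\omega_x||S|+2\omega|U''||j|\Big)\rd x ,
\end{equation}
where $M,M',U''$ are evaluated at $z$. By (\ref{dens}),
$$
r+\frac1r\leq2+r\cE,\qquad |j|\leq C(1+r\cE),\qquad t|S|\leq|\rho|(6tu+4M)+2tu\,r\cE .
$$
Also $M'\leq C$ for $z\geq z_1+1$. The particles with $z\leq z_1+1$ contribute at most $4M(z_1+1)\sup\omega\leq C/R$ to the second term of (\ref{rest}). Theorem \ref{prof} gives $|U''|\leq C/(1+M_R)$ for $x\geq R$. By (\ref{chi}) and (\ref{theta}), the terms containing $r\cE$ add up to at most $C\Theta R^{-1/2}E$. So, apart from terms allowed in (\ref{key}), the integral (\ref{rest}) is at most $T_1+T_2$, where
\begin{align*}
T_1&=\int\varphi\big(C|\rho|(\omega+|\omega_x|tu)-\tfrac1{120}\omega M\rho^2\big)\rd x,\\
T_2&=\int\varphi M\big(4|\rho||\omega_x|-\tfrac1{120}\omega\rho^2\big)\rd x .
\end{align*}
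Let $W=\int\varphi\omega\rho^2\rd x\leq1$. The Cauchy-Schwarz inequality and (\ref{chi}) give
$$
T_1\leq C(\Theta W)^{1/2}-\tfrac1{120}M_RW\leq\frac{C\Theta}{1+M_R}.
$$
For $T_2$, integrating $r\leq2+r\cE$ and using Lemma \ref{rear} gives $z_R\leq C(R+E)$. Since $\chi\varphi$ is non-increasing in $x$, for $x\geq R$ we have
$$
\chi\varphi M\leq M_R+\int_R^\infty\chi\varphi\,rM'\,\rd x\leq C(R+E).
$$
Hence $T_2\leq C\int_R^\infty\chi\varphi Mx^{-3}\rd x\leq C(R+E)/R^2$. This proves (\ref{key}).

\emph{Step 2: decay of the entropy.} By (\ref{theta}), $\Theta R^{-1/2}$ is integrable in $\tau$. So Gronwall's lemma applied to (\ref{key}) gives $E\leq C\tau$. Now
$$
R-C\tau\leq\int_{z_1}^{z_R}\theta\,\rd z\leq2(z_R-z_1)+E ,
$$
so $M_R\geq\delta R$ for large $t$. A second use of Gronwall's lemma shows that $E$ is bounded, and therefore
$$
\frac{\rd E}{\rd\tau}\leq-\delta D+C\Theta e^{-\sigma\tau/2}.
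$$
In case (E), $\psi_e$ is bounded and $U'$ is bounded below on $z\geq z_0$. Thus $D\geq\delta E$, and $E=O(t^{-\varepsilon})$. In case (T), for each large $L$, (\ref{tail}) gives $D\geq(E-Ce^{-\varepsilon L})\inf_{z\geq-L}U'$ for large $t$. So $\limsup E\leq Ce^{-\varepsilon L}$, and $E\to0$.

\emph{Step 3: uniform convergence.} Every unit interval of particles in $z\leq z_R$ contains a point where $|\theta-1|\leq E^{1/2}$, and $\psi$ varies on it by at most $E^{1/2}$. Hence $|\psi|\leq CE^{1/2}$ for $z\leq z_R$. Since $\eta'=\theta-1$, we also get $|\eta|\leq o(1)(1+z_+)^{1/2}$ uniformly there, starting from (\ref{edge}) or (\ref{tail}).

Now $tm=\theta^{-b}M(z)$ and $\xi=z+\eta$. By Theorem \ref{prof}, $M$ is locally H\"older continuous, tends to zero at $-\infty$, and has a bounded derivative for large $z$. So
$$
|tm-M(\xi)|\leq o(1)\big(1+M(\xi)\big)\qquad\text{for }x\leq R .
$$
In case (E) this includes the points to the left of the edge, because $\eta_e\to0$. Convolving with $G$ gives, for $x\leq R/2$,
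$$
|tu-U(\xi)|\leq o(1)\big(1+U(\xi)\big)+Cte^{-R/2}.
$$
Since $M=U+O(1)$, this proves (\ref{conv}) after $\sigma$ is decreased. In case (E) each $o(1)$ is a negative power of $t$, and (\ref{xe}) is the statement $\eta_e=O(t^{-\sigma})$.

Finally, every non-zero $a>-1$ arises from some data satisfying (T) or (E). Two admissible solutions with this $a$ describe the limit of the same $tm$, so their normalized functions $M$ coincide. Since $P=M^{1/b}$ and $Z=\int_{-\infty}^zM^{1/b}\rd z$, the two solutions are equal.
\end{proof}

\begin{exa}{\bf The Camassa-Holm equation:}
For $b=2$, (\ref{ode}) is Painlev\'e III with parameters $(\alpha,\beta,\gamma,\delta)=(2,a,0,-1)$ \cite{hone,bh}. Special solutions of this degenerate equation are also known to describe a hard edge transition in random matrix theory \cite{xdz}. The peakon train of \cite{et} is the limit of $u$ itself. Theorem \ref{main} describes what is left behind the train at order $1/t$: it is given by the admissible transcendent with $a=2/\lambda$ or $a=-2/(2+\nu)$, which merges into the ramp $x/(3t)$. For instance, if $m_0$ has a simple zero at the left end of its support, then $a=-\frac23$ and that end moves as $\frac13\log t+\mathrm{const}+o(1)$.
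\end{exa}

\begin{exa}{\bf The Degasperis-Procesi equation:}
For $b=3$, (\ref{ode}) is equivalent to Painlev\'e III with parameters $(0,\frac43a,1,-1)$ in the variable $\zeta=4(Z/3)^{3/4}$, and it has Riccati solutions when $a=\frac32$ \cite{bh}. This value corresponds to $\lambda=2$, and here the attractor is explicit. Any positive solution of
$$
v_s=-v^2+\tfrac32v+\sqrt3\,e^{3s/2}
$$
satisfies (\ref{yeq}). In terms of modified Bessel functions, one such solution is
$$
v=\frac{\rd}{\rd s}\log\big(\zeta I_1(\zeta)\big)=\frac{3\zeta I_0(\zeta)}{4I_1(\zeta)} .
$$
It equals $\frac32+O(\zeta^2)$ at zero and is asymptotic to $\frac34\zeta$ at infinity, so it is admissible. Hence every solution whose data satisfy (T) with $m_0\sim f_0e^{2x}$ converges, in the sense of (\ref{conv}) with $\xi=x+\frac12\log t$, to the profile
$$
U=\frac{\zeta I_2(\zeta)}{4I_1(\zeta)},\qquad M=\frac\zeta4\Big(\frac{I_1(\zeta)}{I_0(\zeta)}\Big)^3,\qquad \xi=\log\frac{\zeta I_1(\zeta)}{\sqrt{8f_0}},\qquad 0<\zeta<\infty .
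$$
\end{exa}

\begin{remark}
For $0<b<1$, the theorem answers the question of \cite{cpkl} for the rear part of the ramp, with data of type (T) or (E). That part becomes steady in the variables $tu$ and $x+ab^{-1}\log t$, with $a$ read off from the initial data. The theorem also shows that a ramp forms for $1\leq b\leq3$, behind any peakons.
\end{remark}

\section{Conclusions}

For $0<b\leq3$, the similarity reduction of Barnes and Hone describes the trailing region of a large class of solutions of the $b$-family. The proof is the same whether or not the reduced equation is of Painlev\'e type.

Several questions remain. Theorem \ref{prof} and Lemma \ref{ident} hold for every $b>0$, but Lemmas \ref{pos} and \ref{rough} use $b\leq3$, and we have not proved convergence beyond that value. The exponent $\sigma$ is small and depends on the data, so the theorem says nothing about the cliff, or about the transition from the ramp to the peakons. Finally, data that vanish faster than any exponential at $-\infty$, or to infinite order at an edge, are not covered. The formulae (\ref{norm}) suggest that they correspond to $a=0$.

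\end{document}
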